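\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\kappa}}

\begin{document}

\title{Localization at an opening grows with the coupling:\\
exact results for random Hamiltonians and quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opening a chaotic system lengthens the tail of the distribution of wavefunction intensities at the opening. We prove that this localization grows monotonically with the coupling, in every finite dimension and without perturbation theory. For a Hamiltonian from the Gaussian unitary ensemble with an arbitrary absorber, the joint law of all the intensities increases in the stochastic majorization order. We then consider an arbitrary quantum map whose opening reflects with a random phase. The mean of every symmetric convex function of the intensities is nondecreasing, and we obtain an exact formula for the growth of the moments. With a single channel the growth is strict, unless the map acts on the channel as a cyclic shift. In the circular unitary and orthogonal ensembles, a single channel localizes more than any other opening with the same total loss.
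\end{abstract}

\maketitle

\section{Introduction}

The eigenfunctions of a closed chaotic system are expected to look like random waves~\cite{Berry}, with intensities that follow the $\chi^2$ laws of random matrix theory (RMT)~\cite{PT}. Any measurement couples the system to its surroundings, and it is natural to ask what is left of these laws at the place where the coupling acts. Lippolis, Ryu and Kim~\cite{LRK} studied this question for one open channel. From first-order perturbation theory in the Gaussian unitary ensemble (GUE), and from simulations of random matrices and of a cat map, they concluded that a weak opening lengthens the tail of the intensity distribution, so that some states localize on it. They treated strong coupling separately, as a case of resonance trapping.

In this paper we turn that conclusion into a theorem which holds at all couplings. Our main result is that \emph{strengthening the opening makes the intensities more unequal}. For the GUE this holds for the joint law of all $N$ intensities, in the sense of stochastic majorization. In the convex order it holds for \emph{any} closed unitary dynamics, random or deterministic, provided the reflection phase of the opening is random. Both statements are exact at finite $N$ and allow any number of channels.

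The intensity at the opening is proportional to the resonance width, about which much is known for particular ensembles~\cite{review}. Joint densities of the complex resonances were found in Refs.~\cite{SZ,FK,Kozhan}. The mean width distribution at arbitrary coupling was computed for $N\to\infty$ in Refs.~\cite{FS,SFT}, and for the single-channel GUE at finite $N$ in Ref.~\cite{FKP}. The separation of one broad resonance was analyzed rigorously in Refs.~\cite{DE,FKP,DR}, and the broadening of the width distribution was studied numerically in Ref.~\cite{Celardo}. For disordered samples, the mean width density has been expressed through the reflection coefficient with absorption~\cite{FST,FM}. These works give formulas or asymptotics at a given coupling. To our knowledge they contain neither an ordering of the joint laws at different couplings, nor a proof of localization that is independent of the closed dynamics.

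Our tools are classical. For the GUE we start from the Schur decomposition as used by Fyodorov and Khoruzhenko~\cite{FK}. For maps we use the subharmonicity of spectral quantities~\cite{Vesentini}, and the fact that an average over a complexified phase turns subharmonicity into convexity. The latter device is familiar from the theory of Lyapunov exponents~\cite{Herman,Avila}. A related inequality for mean log-moduli of eigenvalues, under Haar averaging, is due to Dedieu and Shub~\cite{DS}.

Section~\ref{sec:gue} proves the result for the GUE, checks it in solvable limits and discusses strong coupling. Section~\ref{sec:maps} treats arbitrary maps, the case of equality, and two extensions. We summarize in Sec.~\ref{sec:sum}.

\section{Wavefunction intensity distribution}
\label{sec:gue}

\subsection{Theory}

Let $H_0$ be an $N\times N$ GUE matrix with density proportional to $\exp(-\frac N2\Tr H_0^2)$, and open the system as
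\begin{equation}
H=H_0-igW,\qquad g\ge0 .
\label{eq:H}
\end{equation}
The absorber $W\ge0$ is a fixed matrix, not a multiple of the identity. The model of Ref.~\cite{LRK} is $W=P\equiv|a\rangle\langle a|$ with $g=\Gamma/2$. Let $\psi_j$ be the right eigenfunction of unit norm with eigenvalue $E_j-i\gamma_j$. Its intensity at the opening is $w_j=\langle\psi_j|W|\psi_j\rangle$. Taking imaginary parts of $\langle\psi_j|H|\psi_j\rangle$ and of $\Tr H$ gives
\begin{equation}
\gamma_j=g\,w_j,\qquad \sum_jw_j=\Tr W .
\label{eq:sum}
\end{equation}
The mean intensity is thus independent of $g$. Localization can only mean that a fixed total is shared less evenly.

The standard measure of uneven sharing is majorization~\cite{MOA}. Let $S_m(w)$ be the sum of the $m$ largest entries of $w=(w_1,\dots,w_N)$. For two vectors with equal totals, $w\prec w'$ means $S_m(w)\le S_m(w')$ for all $m$. Functions that respect this order are called Schur-convex. They include every symmetric convex function, such as $\max_jw_j$ and the inverse participation ratio
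\begin{equation}
Y(w)=\sum_jw_j^2 .
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $N\ge2$ and $0\le g_1<g_2$. The intensity vectors at the two couplings can be realized on one probability space so that}
\begin{equation}
w(g_1)\prec w(g_2)\quad\text{almost surely}.
\label{eq:major}
\end{equation}
\emph{In particular $\E\,\Phi(w(g))$ is nondecreasing in $g$ for every continuous Schur-convex $\Phi$. The means of $Y$ and of $S_1,\dots,S_{N-1}$ are strictly increasing.}

\medskip
\noindent\emph{Proof.} Put $\kappa=g\sqrt N$ and $K=V^\dagger WV$, with $V$ unitary. In Appendix~\ref{app} we show that, for every continuous symmetric $\Phi$,
\begin{equation}
\E\,\Phi(w(g))=\av{\Phi}\equiv\int dV\!\int_{\mathbb R^N}\!dp\;\Phi(w)\,\rho_\kappa ,
\label{eq:repr}
\end{equation}
where on the right $w_j$ stands for $K_{jj}$, $dV$ is Haar measure, and
\begin{equation}
\rho_\kappa=c_N\,\Delta(p)^2\,
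e^{-|p|^2/2+\kappa\,p\cdot w-\kappa^2\Tr W^2/2}.
\label{eq:rho}
\end{equation}
Here $p$ is an auxiliary variable, $\Delta$ is the Vandermonde determinant, and $c_N$ depends only on $N$.

We take $\Phi$ locally Lipschitz, and $C^1$ wherever the $w_j$ are distinct. Since $W$ is not scalar, $w_j-w_k$ and $K_{jk}$ ($j\ne k$) are nonzero real-analytic functions of $V$, so they vanish only on null sets. Write $p_{jk}=p_j-p_k$, $w_{jk}=w_j-w_k$ and $\Phi_{jk}=(\partial_j-\partial_k)\Phi$. From Eq.~(\ref{eq:rho}),
\begin{equation}
\partial_\kappa\av{\Phi}=\av{\Phi\,(p\cdot w-\kappa\Tr W^2)}.
\label{eq:d0}
\end{equation}
We make the sign of this expression visible in three steps. The poles $1/p_{jk}$ below are cancelled by $\Delta(p)^2$, so all integrals converge absolutely.

First, integrate $\Phi\,w_j\,\partial_{p_j}\rho_\kappa$ over $p$, which gives zero, and sum over $j$:
\begin{equation}
\av{\Phi\,(p\cdot w-\kappa|w|^2)}
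=2\sum_{j<k}\av{\Phi\,\frac{w_{jk}}{p_{jk}}}.
\label{eq:d1}
\end{equation}

Second, multiply $V$ on the right by a Haar-random element of $SU(2)$ acting in the $(j,k)$ plane. This preserves $dV$, the sum $w_j+w_k$, and all the other $w_l$. It rotates the Bloch vector of the $(j,k)$ block of $K$ uniformly on a sphere, of radius $R$ say. Hence $u=w_{jk}/2$ is uniform on $[-R,R]$, while $|K_{jk}|^2=R^2-u^2$ and $\partial_u=\partial_j-\partial_k$. An integration by parts in $u$ gives
\begin{equation}
\int dV\,w_{jk}\,h(w)=\int dV\,|K_{jk}|^2(\partial_j-\partial_k)h(w).
\end{equation}
With $h=\Phi\,e^{\kappa p\cdot w}$ it follows that
\begin{equation}
\av{\Phi\,\frac{w_{jk}}{p_{jk}}}
=\av{|K_{jk}|^2\Big(\frac{\Phi_{jk}}{p_{jk}}+\kappa\Phi\Big)}.
\end{equation}
Insert this in Eq.~(\ref{eq:d1}) and use $2\sum_{j<k}|K_{jk}|^2=\Tr W^2-|w|^2$. The terms in $|w|^2$ cancel, and Eq.~(\ref{eq:d0}) becomes
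\begin{equation}
\partial_\kappa\av{\Phi}=2\sum_{j<k}\av{|K_{jk}|^2\,\frac{\Phi_{jk}}{p_{jk}}}.
\end{equation}

Third, exchange $p_j$ and $p_k$ in the term $(j,k)$. This reverses the sign of $p_{jk}$ and multiplies $\rho_\kappa$ by $e^{-\kappa p_{jk}w_{jk}}$. Symmetrizing, we obtain the exact identity
\begin{equation}
\partial_\kappa\av{\Phi}=2\sum_{j<k}
\av{|K_{jk}|^2\,\Phi_{jk}\,
\frac{\tanh(\kappa p_{jk}w_{jk}/2)}{p_{jk}}}.
\label{eq:main}
\end{equation}
For $\kappa>0$ each integrand has the sign of $\Phi_{jk}w_{jk}$.

Now let $\Phi=f(S_1,\dots,S_{N-1})$, with $f$ smooth and nondecreasing in each argument. If $w_j$ is the $l$th largest entry, then $\partial_j\Phi=\sum_{m\ge l}\partial_mf$. Hence $\Phi_{jk}w_{jk}\ge0$, and $\E\,\Phi$ is nondecreasing. By mollification the same holds for continuous nondecreasing $f$. Strassen's theorem~\cite{Strassen} states that two random vectors which are ordered in this way for all bounded continuous nondecreasing $f$ can be coupled so as to be ordered componentwise. Applied to $(S_1,\dots,S_{N-1})$, it gives Eq.~(\ref{eq:major}). For $\Phi=Y$ or $S_m$, almost everywhere at least one pair has $\Phi_{jk}w_{jk}>0$. The derivative~(\ref{eq:main}) is then strictly positive. \hfill$\square$

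\subsection{Analytical tests}

We test these formulas for a single channel. When $N=2$, the integrals in Eq.~(\ref{eq:repr}) are elementary and give
\begin{equation}
\Pr\big(|w_1-w_2|\le u\big)=u\,e^{-g^2(1-u^2)/2}
\end{equation}
for $0\le u\le1$. This is normalized and decreases with $g$, as it should.

For general $N$, the closed-system intensities are uniform on the simplex $\sum_jw_j=1$, and $|K_{jk}|^2=w_jw_k$. Expanding Eq.~(\ref{eq:main}) at fixed $N$, we find
\begin{equation}
\E\,\Phi=\E_0\Big[\Phi+\frac{Ng^2}{2}\sum_{j<k}w_jw_k\,w_{jk}\Phi_{jk}\Big]+O(g^4),
\end{equation}
where $\E_0$ is the uniform average. In particular,
\begin{equation}
\E\,Y=\frac{2}{N+1}+\frac{2N(N-1)\,g^2}{(N+1)(N+2)(N+3)}+O(g^4).
\label{eq:Yweak}
\end{equation}

In the semiclassical limit $N\to\infty$, the mean fraction of states with $Nw_j>z$ is known~\cite{FKP} to tend to
\begin{equation}
e^{-(1+g^2)z}\,\frac{I_1(2gz)}{gz},
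\label{eq:FKP}
\end{equation}
with $I_1$ the modified Bessel function. For $g<1$ this law has second moment $2/(1-g^2)=2+2g^2+\dots$, in agreement with $N$ times Eq.~(\ref{eq:Yweak}). The growth in Theorem 1 therefore survives the limit.

The perturbative distribution of Ref.~\cite{LRK} has a mean larger than that of the closed system, which Eq.~(\ref{eq:sum}) excludes for normalized states. The squared first-order amplitude is only one of the contributions of order $g^2$. Expanding the eigenvalues to third order and using $w_n=\gamma_n/g$, the complete result for a nondegenerate $H_0$ is
\begin{equation}
w_n(g)=w_n\big[1+g^2(w_nb_n-\eta_n^2)\big]+O(g^4).
\label{eq:pert}
\end{equation}
Here $\eta_n=\sum_{k\ne n}w_k/(E_n-E_k)$ and $b_n=\sum_{k\ne n}w_k/(E_n-E_k)^2$, and all quantities on the right refer to $H_0$. The longer tail reported in Ref.~\cite{LRK} is real, and it arises from a redistribution at fixed mean.

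\subsection{Strong coupling to the opening}

Theorem 1 covers weak and strong coupling at once. For every $m$, the share of the total loss carried by the $m$ fastest-decaying states increases stochastically with $g$. The share left to the others decreases. Resonance trapping is thus the last stage of a monotone process that starts at $g=0$. The Breit--Wigner relation, obtained in Ref.~\cite{LRK} as an approximation for the trapped states, is the first identity in Eq.~(\ref{eq:sum}) and holds for all states.

This ordering cannot be read off the limit law~(\ref{eq:FKP}). For $g>1$ that law has mean $g^{-2}$, because it misses the single state with intensity close to $1-g^{-2}$~\cite{DE,FKP}. It also says nothing about joint statistics.

Some averaging is necessary. Take a closed system with levels $(0,2,3)$ and intensities $(\frac25,\frac3{10},\frac3{10})$. Equation~(\ref{eq:pert}) gives
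\begin{equation}
w_1(g)=\tfrac25-\tfrac{23}{3000}\,g^2+O(g^4),
\label{eq:counter}
\end{equation}
so the largest intensity initially \emph{falls}. We show next that, for maps, an average over a single phase is enough.

\section{Quantum maps}
\label{sec:maps}

\subsection{Theory}

Let $U_0$ be an $N\times N$ unitary matrix, and open it as
\begin{equation}
U=e^{-sW}U_0,\qquad s>0,\quad W\ge0 .
\label{eq:U}
\end{equation}
For $W=P$ this is the open map of Ref.~\cite{LRK}, with reflection amplitude $1-\Gamma/2=e^{-s}$. A negative amplitude differs from this only by a phase. The eigenvalues $\lambda_j$ have decay rates $\gamma_j=-\ln|\lambda_j|$, and in analogy with Eq.~(\ref{eq:sum}) we set $w_j(s)=\gamma_j/s$.

This is again an intensity at the opening. Let $R_j$ be a right eigenfunction, and follow it through the absorber as $\psi(t)=e^{-tsW}U_0R_j$. Integrating $\partial_t\ln\|\psi(t)\|$ gives
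\begin{equation}
w_j(s)=\int_0^1dt\,\frac{\langle\psi(t)|W|\psi(t)\rangle}{\langle\psi(t)|\psi(t)\rangle}.
\end{equation}
Thus $0\le w_j\le\|W\|$, while $|\det U|=e^{-s\Tr W}$ gives $\sum_jw_j=\Tr W$. By first-order perturbation theory~\cite{Kato}, the $w_j(s)$ tend as $s\to0$ to the intensities $w_j(0)=\langle\psi^0_j|W|\psi^0_j\rangle$ of the closed map. In a degenerate eigenspace the $\psi_j^0$ are chosen to diagonalize the compression of $W$.

Our only assumption is that the reflection phase is random:

\smallskip
\noindent(R) \emph{The law of $U_0$ is invariant under $U_0\mapsto e^{i\theta W}U_0$ for all real $\theta$, or under $U_0\mapsto e^{i\theta W/2}U_0e^{i\theta W/2}$ for all real $\theta$.}

\smallskip
\noindent It holds for the circular unitary ensemble (CUE) with any $W$, and for the circular orthogonal ensemble (COE) with real $W$. It also holds when $W$ is a projector and
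\begin{equation}
U_0=e^{i\theta_0W}U_*,
\label{eq:det}
\end{equation}
with $\theta_0$ uniform on $[0,2\pi)$ and $U_*$ \emph{any fixed unitary matrix}. For example, $U_*$ can be the perturbed cat map of Ref.~\cite{LRK}, at any $N$ and kick strength, opened on any coherent state.

For a simple eigenvalue with left and right eigenfunctions $L_j$ and $R_j$, define the biorthogonal intensity
\begin{equation}
r_j=\frac{\langle L_j|W|R_j\rangle}{\langle L_j|R_j\rangle}.
\end{equation}
For permanently degenerate eigenvalues, $r_j$ means $-\partial_s\ln\lambda_j$, which agrees with this expression in the simple case.

\medskip
\noindent\textbf{Theorem 2.} \emph{Assume} (R).

\noindent(a) \emph{For every symmetric convex $\Phi:\mathbb R^N\to\mathbb R$, the mean $\E\,\Phi(w(s))$ is nondecreasing on $s\ge0$.}

\noindent(b) \emph{If $\Phi(w)=\sum_j\varphi(w_j)$, with $\varphi$ convex and $C^2$, then}
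\begin{multline}
\E\,\Phi(w(s))-\E\,\Phi(w(0))\\
=\int_0^s\!d\sigma\Big(\frac1\sigma-\frac1s\Big)\,
\E\sum_j\varphi''(w_j)\,|r_j-w_j|^2 ,
\label{eq:growth}
\end{multline}
\emph{where $r_j$ and $w_j$ are evaluated at coupling $\sigma$.}

\noindent(c) \emph{For $W=|a\rangle\langle a|$, the mean $\E\,Y(w(s))$ is strictly increasing, unless almost surely the first nonzero return amplitude $\langle a|U_0^t|a\rangle$, $t\ge1$, has modulus one.}

\medskip
\noindent\emph{Proof of} (a). Make the coupling complex, $\zeta=s+i\theta$, and let $\lambda_j(\zeta)$ be the eigenvalues of $e^{-\zeta W}U_0$. They are nonzero and continuous as an unordered set. Away from a discrete set of exceptional points they can be labeled locally as holomorphic functions~\cite{Kato}, so the $\gamma_j(\zeta)$ are locally harmonic there. Consider, for $s>0$,
\begin{equation}
u(\zeta)=s\,\Phi\big(\gamma(\zeta)/s\big).
\label{eq:u}
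\end{equation}
This function is single valued and continuous, because $\Phi$ is symmetric. The map $(\gamma,s)\mapsto s\Phi(\gamma/s)$ is jointly convex, being the perspective of a convex function, and $s=\operatorname{Re}\zeta$ is harmonic too. By Jensen's inequality, a convex function of harmonic functions is subharmonic. Isolated points are removable for continuous subharmonic functions~\cite{Ransford}. Hence $u$ is subharmonic on the whole half-plane $s>0$.

Since $0\le w_j\le\|W\|$, we have $|u|\le Cs$ with $C$ independent of $U_0$. The mean $G=\E\,u$ is therefore continuous and subharmonic. By (R) it does not depend on $\theta$. (For the second form of (R), conjugate $e^{-\zeta W}U_0$ by $e^{i\theta W/2}$.) So $G(s)$ is convex, and $G(0^+)=0$. It follows that $G(s)/s=\E\,\Phi(w(s))$ is nondecreasing. Its limit at $s=0$ is $\E\,\Phi(w(0))$ by bounded convergence.

\smallskip
\noindent\emph{Proof of} (b). Away from the exceptional points, $\partial_\zeta\ln\lambda_j=-r_j$. For $w_j=\gamma_j/s$ this gives
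\begin{equation}
|\nabla w_j|^2=\frac{|r_j-w_j|^2}{s^2},\qquad
s\nabla^2w_j+2\partial_sw_j=0,
\end{equation}
where the second identity says that $sw_j$ is harmonic. Consequently
\begin{equation}
\nabla^2u=\frac1s\sum_j\varphi''(w_j)\,|r_j-w_j|^2 .
\label{eq:lap}
\end{equation}
The Laplacian of a finite subharmonic function is a measure without atoms, so the exceptional points add nothing. Averaging Eq.~(\ref{eq:lap}) gives $G''$. Equation~(\ref{eq:growth}) is then the identity $G(s)=sG'(0^+)+\int_0^s(s-\sigma)G''(\sigma)\,d\sigma$, divided by $s$.

\smallskip
\noindent\emph{Proof of} (c). Suppose $\E\,Y$ takes the same value at $s_1<s_2$. The kernel in Eq.~(\ref{eq:growth}) for $s_2$ exceeds that for $s_1$ throughout $0<\sigma<s_2$. By (R) and Fubini's theorem, almost surely $r_j=w_j$ almost everywhere in the strip $0<\operatorname{Re}\zeta<s_2$. Fix such a $U_0$ and a disc without exceptional points. On the disc $r_j$ is holomorphic and real, hence constant, and so $\lambda_j=c_je^{-w_j\zeta}$ with constants $c_j$ and $w_j$.

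Restrict everything to the span of the vectors $U_0^t|a\rangle$, of dimension $n$. This subspace reduces both $U_0$ and $P$. By analytic continuation in $\zeta$, and with $\tau=e^{-\zeta}$,
\begin{equation}
\det\big(\lambda-e^{-\zeta P}U_0\big)=\prod_{j=1}^n\big(\lambda-c_j\tau^{w_j}\big).
\label{eq:fact}
\end{equation}
The $w_j$ equal the closed intensities, which on this subspace are positive and sum to one. For $0<k<n$, the coefficient of $\lambda^{n-k}$ on the right is thus a combination of powers $\tau^\alpha$ with $0<\alpha<1$. On the left it is affine in $\tau$, because $P$ has rank one. Letting $\tau\to0^+$ and $\tau\to+\infty$ shows that it vanishes.

The polynomial~(\ref{eq:fact}) is therefore $\lambda^n-c\tau$ with $|c|=1$. The closed levels are equally spaced, and every $w_j$ equals $1/n$. Hence $\langle a|U_0^t|a\rangle=0$ for $0<t<n$, and $U_0^n|a\rangle=c|a\rangle$. \hfill$\square$

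\medskip
In the exceptional case $U_0$ shifts $|a\rangle$ cyclically through $n$ orthonormal states, and these $n$ intensities equal $1/n$ at all couplings. Every other closed map localizes at a single-channel opening. Neither chaos nor a symmetry class enters the argument. Equation~(\ref{eq:growth}) shows that the growth is driven by the mismatch between the biorthogonal and the ordinary intensities.

The random phase cannot simply be dropped. For $U_0=e^{-i\delta H_0}$ and $s=\delta g$, the intensities of the map tend to those of Eq.~(\ref{eq:H}) as $\delta\to0$. The example~(\ref{eq:counter}) then violates monotonicity at fixed phase.

\subsection{Left and right eigenfunctions}

For one channel, Theorem 2 also controls the stroboscopic intensities measured in Ref.~\cite{LRK}. Take $L_j$ and $R_j$ of unit norm. From $UU^\dagger=1-(1-e^{-2s})P$ and the corresponding formula for $U^\dagger U$,
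\begin{equation}
v_j\equiv|\langle a|L_j\rangle|^2=|\langle a|U_0|R_j\rangle|^2
=\frac{1-e^{-2sw_j}}{1-e^{-2s}}\ge w_j .
\end{equation}
The inequality follows from concavity in $w_j\in[0,1]$. The intensity of the left eigenfunction on the opening thus equals that of the right eigenfunction on its preimage. For every increasing convex $\varphi$ and every $s>0$,
\begin{equation}
\E\sum_j\varphi(v_j)\ge\E\sum_j\varphi\big(w_j(0)\big).
\end{equation}
This is a nonperturbative form of the longer tail found in Ref.~\cite{LRK}. When $sw_j\ll1$, the ratio $v_j/w_j$ is, to leading order, the same for all states.

At weak coupling the growth is explicit. Take the ensemble~(\ref{eq:det}) with $W=P$, restricted to the span of the $U_*^t|a\rangle$. There the eigenphases $\vartheta_j$ of $U_0$ are distinct for all $\theta_0$, so the eigenvalues are analytic in a strip around $s=0$. Perturbation theory gives $\partial_{\theta_0}w_j=w_j\tilde\eta_j$, with
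\begin{equation}
\tilde\eta_j=\sum_{k\ne j}w_k\cot\frac{\vartheta_j-\vartheta_k}{2}.
\end{equation}
Since $r_j$ is holomorphic and equals $w_j$ at $s=0$, we have $|r_j-w_j|^2=s^2w_j^2\tilde\eta_j^2+O(s^3)$. The right side of Eq.~(\ref{eq:growth}) becomes
\begin{equation}
\frac{s^2}{6}\,\E\sum_j\varphi''(w_j)\,w_j^2\,\tilde\eta_j^2+o(s^2).
\end{equation}
The sum $\tilde\eta_j$ is the circular analog of the variable $\eta$ of Ref.~\cite{LRK}. It sets the strength of a diffusion of the intensities, with no drift.

\subsection{Other openings and Hamiltonians}

The same argument compares different openings. Let $U_0$ be drawn from the CUE or the COE, and let $W=\operatorname{diag}(\omega)$ with $\omega_c\ge0$ and $\sum_c\omega_c=1$. Fix $s>0$ and a symmetric convex $\Phi$, and put $F(\omega)=\E\,\Phi(w(s))$. For any real diagonal $D$, the function $\Phi(\gamma/s)$ of the decay rates of $e^{-\zeta D}e^{-sW}U_0$ is subharmonic in $\zeta$. Its mean does not depend on $\operatorname{Im}\zeta$, so $F$ is convex along every line. It is also symmetric, since both ensembles are invariant under permutations of the basis. Hence $F$ is Schur-convex, and
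\begin{equation}
F(\omega)\le F(1,0,\dots,0).
\end{equation}
At fixed total loss, the single-channel opening localizes the most.

There is also a version for an arbitrary fixed Hermitian $H_0$. Let $H=H_0+(\epsilon-ig)P$, where the real shift $\epsilon$ takes the place of the phase. Then, for every symmetric convex $\Phi$,
\begin{equation}
J(g)=\int_{-\infty}^{\infty}d\epsilon\,\big[\Phi(w(\epsilon,g))-\Phi(1,0,\dots,0)\big]
\end{equation}
is finite and nondecreasing in $g>0$.

To see this, write $H=H_0-i\zeta P$ with $\zeta=g+i\epsilon$. Projecting the eigenvalue equation on $|a\rangle$ and on its complement gives
\begin{equation}
|\lambda_j+i\zeta|\sqrt{w_j}\le\|H_0\|,\qquad
|\lambda_j|\sqrt{1-w_j}\le\|H_0\| .
\end{equation}
Each $w_j$ thus lies within $4\|H_0\|^2/|\zeta|^2$ of $0$ or $1$. With the sum rule, this bounds the integrand by $C/(1+\epsilon^2)$, uniformly in $g$. As in Eq.~(\ref{eq:u}), $g$ times the integrand is subharmonic in $\zeta$, now because $-\operatorname{Im}\lambda_j$ is locally harmonic. Therefore $gJ(g)$ is convex and vanishes at $g=0^+$, which proves the claim.

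\section{Summary}
\label{sec:sum}

The results are the following.

$i)$ For the GUE with any absorber, in any dimension, the intensities at the opening increase with the coupling in the stochastic majorization order. One identity, Eq.~(\ref{eq:main}), covers the whole range from weak coupling to resonance trapping.

$ii)$ For any quantum map with a random reflection phase, they increase in the convex order, by the amount given in Eq.~(\ref{eq:growth}). With one channel, the only maps that do not localize are cyclic shifts.

$iii)$ In the CUE and the COE, concentrating a given loss in one channel maximizes the localization. For an arbitrary Hamiltonian with one channel, monotonicity holds after integration over the real shift of the opening.

We have not proved monotonicity for a deterministic chaotic map at one fixed phase. Equation~(\ref{eq:counter}) shows that such a statement must use more than unitarity. For general maps we also give no lower bound on the growth that is uniform in $N$, and the cyclic shift shows that this too needs further assumptions.

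\appendix
\section{Derivation of Eq.~(\ref{eq:repr})}
\label{app}

Write $\sqrt N H=Z=A-iB$, where $A$ has density proportional to $e^{-\Tr A^2/2}$ and $B=\kappa W$. Denote the eigenvalues of $Z$ by $x_j-iy_j$, so that $y=\kappa w$. Below, $c$ is a constant that depends only on $N$ and may change from line to line.

We follow Ref.~\cite{FK}. In the Schur decomposition $Z=V[\operatorname{diag}(x-iy)+T]V^\dagger$, with $T$ strictly upper triangular, Lebesgue measure is
\begin{equation}
dA\,dB=c\,|\Delta(x-iy)|^2\,dx\,dy\,dT\,dV .
\end{equation}
The Hermitian matrix $\tilde B=V^\dagger BV$ has diagonal $y$ and upper triangle $iT/2$. Hence $dy\,dT=c\,d\tilde B$, and
\begin{equation}
\Tr A^2=|x|^2+\Tr\tilde B^2-|y|^2 .
\end{equation}
Let $\Psi$ be continuous and symmetric, and let $f$ be continuous, compactly supported and unitarily invariant. Then
\begin{multline}
\int dB\,f(B)\,\E_A\Psi(y)\\
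=c\int d\tilde B\,f(\tilde B)\,e^{-\Tr\tilde B^2/2}\,(\Psi M)(\operatorname{diag}\tilde B),
\end{multline}
where
\begin{equation}
M(y)=\int dx\,|\Delta(x-iy)|^2\,e^{-(|x|^2-|y|^2)/2}.
\end{equation}
Average the integrand on the right over unitary conjugations. Both sides are then integrals of $f$ against continuous invariant functions, which must coincide. So for each fixed $B$,
\begin{equation}
\E_A\Psi(y)=c\,e^{-\Tr B^2/2}\!\int dV\,(\Psi M)(\operatorname{diag}V^\dagger BV).
\label{eq:A}
\end{equation}

It remains to compute $M$. We have $M(y)=\int dx\,|\chi(x-iy)|^2$, with $\chi(z)=\Delta(z)\exp(-\sum_jz_j^2/4)$. Up to a constant, $\chi$ is the Slater determinant of the first $N$ Hermite functions, each of which is an eigenfunction of the Fourier transform. Therefore
\begin{equation}
\chi(z)=c\int dp\;\chi(p)\,e^{ip\cdot z/2},
\end{equation}
for real $z$, and by analyticity for all $z\in\mathbb C^N$. Plancherel's theorem in $x$ gives
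\begin{equation}
M(y)=c\int dp\;\Delta(p)^2\,e^{-|p|^2/2+p\cdot y}.
\end{equation}
Inserting this in Eq.~(\ref{eq:A}), with $\Psi(y)=\Phi(y/\kappa)$, yields Eqs.~(\ref{eq:repr}) and (\ref{eq:rho}) for $\kappa>0$. At $\kappa=0$ they state that the eigenbasis of $H_0$ is Haar distributed, which is true for the GUE.

\begin{thebibliography}{99}
\bibitem{Berry} M. V. Berry, J. Phys. A \textbf{10}, 2083 (1977).
\bibitem{PT} C. E. Porter and R. G. Thomas, Phys. Rev. \textbf{104}, 483 (1956).
\bibitem{LRK} D. Lippolis, J.-W. Ryu, and S. W. Kim, \emph{Localization in chaotic systems with a single-channel opening}, Phys. Rev. E \textbf{92}, 012921 (2015).
\bibitem{review} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{SZ} V. V. Sokolov and V. G. Zelevinsky, Nucl. Phys. A \textbf{504}, 562 (1989).
\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, Phys. Rev. Lett. \textbf{83}, 65 (1999).
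\bibitem{Kozhan} R. Kozhan, J. Stat. Phys. \textbf{168}, 92 (2017).
\bibitem{FS} Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. \textbf{38}, 1918 (1997).
\bibitem{SFT} H.-J. Sommers, Y. V. Fyodorov, and M. Titov, J. Phys. A \textbf{32}, L77 (1999).
\bibitem{FKP} Y. V. Fyodorov, B. A. Khoruzhenko, and M. Poplavskyi, Entropy \textbf{25}, 74 (2023), arXiv:2211.00180.
\bibitem{DE} G. Dubach and L. Erd\H{o}s, arXiv:2108.13694.
\bibitem{DR} G. Dubach and J. Reker, arXiv:2212.14638.
\bibitem{Celardo} G. L. Celardo, N. Auerbach, F. M. Izrailev, and V. G. Zelevinsky, Phys. Rev. Lett. \textbf{106}, 042501 (2011).
\bibitem{FST} Y. V. Fyodorov, M. A. Skvortsov, and K. S. Tikhonov, arXiv:2211.03376.
\bibitem{FM} Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574.
\bibitem{Vesentini} E. Vesentini, Boll. Un. Mat. Ital. (4) \textbf{1}, 427 (1968).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
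\bibitem{Avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{DS} J.-P. Dedieu and M. Shub, Ast\'erisque \textbf{287}, 1 (2003).
\bibitem{MOA} A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, 2011).
\bibitem{Strassen} V. Strassen, Ann. Math. Statist. \textbf{36}, 423 (1965); T. Kamae, U. Krengel, and G. L. O'Brien, Ann. Probab. \textbf{5}, 899 (1977).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chap.~II.
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\end{thebibliography}

\end{document}
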